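\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The Multifractal Nature of Volterra-L\'evy Chaos:\\
Universality of the Schertzer-Lovejoy Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
The universal multifractals of Schertzer and Lovejoy are defined formally by
$$\mu(dx)=\exp\Big(\int F(x-y)\Lambda(dy)\Big)dx,\qquad x\in\R^D,$$
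where $\Lambda$ is a stable noise and $F$ has a singularity of order $-D/\alpha$. For $0<\alpha<2$ we construct these measures and prove the spectrum of singularities predicted in 1987. We also prove that the prediction is universal. For an arbitrary L\'evy noise in the subcritical range it gives the spectrum of the strong singularities, and it gives the entire spectrum if and only if one explicit upper limit is a limit. Finally, we derive the entire spectrum of the Volterra processes driven by $\mu$, by Brownian motion in the time $\mu$, and by a L\'evy process in the time $\mu$.

\section{Introduction and main results}

\subsection{Volterra Processes and Universal Multifractals}
Consider the Volterra process
\begin{equation}\label{volterra}
M(t)=\int_0^tG(t-s)\,dX(s),
\end{equation}
where $X$ is a semimartingale and $G(t)$ behaves like $t^d$ near $0$. Jaffard \cite{J99} proved that a pure jump L\'evy process of Blumenthal-Getoor index $\beta$ has the spectrum of singularities $h\mapsto\beta h$. For such a driver, Neuman \cite{N} obtained the spectrum $\beta(h-d)$ for $M$. He worked with the kernels of smooth variation of \cite{MN} and with a H\"older exponent adapted to the kernel. Balan\c{c}a \cite{Bal} obtained this spectrum for the usual exponent and fractional kernels. All these spectra are linear, whereas the spectra which Frisch and Parisi \cite{FP} introduced to describe turbulence are curved.

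Schertzer and Lovejoy \cite{SL87} proposed a way to produce a curved spectrum from a L\'evy-driven Volterra integral. One integrates an $\alpha$-stable noise with negative jumps against the critical kernel $|x|^{-D/\alpha}$ and exponentiates the result. This should give a random measure $\mu$, the energy flux, with
\begin{equation}\label{SL}
\E\,\mu(B(0,r))^q\approx r^{Dq-C_1\kappa(q)},\qquad
\kappa(q)=\frac{q^\alpha-q}{\alpha-1},
\end{equation}
where $\kappa(q)=q\log q$ if $\alpha=1$. The observed field is then modelled by a fractional integral of $\mu$, the \emph{fractionally integrated flux}. The model is widely used for turbulence, clouds, rain and topography (see \cite{LS10}). Its authors called it universal because they expected the two-parameter family (\ref{SL}) to be insensitive to the details of the noise. This claim has been disputed (see \cite{GW} and \cite{SL97}).

The case $\alpha=2$ is Kahane's Gaussian multiplicative chaos \cite{K85}, whose spectrum is known (see \cite{Ber}). In the non-Gaussian case, Fan \cite{Fan} studied a stable chaos of index $\alpha<1$. Barral and Mandelbrot \cite{BM}, Bacry and Muzy \cite{BaM}, and Rhodes, Sohier and Vargas \cite{RSV} built log-infinitely divisible measures from a noise which has an additional scale coordinate (see also \cite{SC}). Their constructions can produce the exponents (\ref{SL}). However, the measures are not those of \cite{SL87}, and their exponents depend on the whole law of the noise. Barral and Seuret \cite{BS} found the spectrum of L\'evy processes time-changed by a class of cascade measures. Volterra integrals of a Gaussian noise modulated by a cascade appear in \cite{ACCP}, \cite{CGRV} and \cite{SH}, where the scaling of their moments is studied.

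To our knowledge, for $\alpha<2$ the spectrum of singularities has not been established for the original model or for its fractional integral. We establish both, without assuming that the noise is stable or attracted to a stable law.

\subsection{The Kernels and the Noise}
\begin{definition}\label{defF}
Let $\alpha\in(0,2)$ and let $F:\R^D\to[0,\infty]$ be a Borel function with bounded support. For $a>0$ put $\Sigma_a=\{aF>1\}$ and let $m(a)$ be the volume of $\Sigma_a$. We call $F$ a critical kernel of index $\alpha$ if\\
1. each $\Sigma_a$ is convex and is contained in $B(0,Cm(a)^{1/D})$, for a fixed constant $C$;\\
2. $m$ is regularly varying at $0$ with index $\alpha$.
\end{definition}
The basic examples are the Volterra kernel $t^{-1/\alpha}1_{(0,1)}(t)$ and the isotropic kernel $|x|^{-D/\alpha}1_{\{|x|<1\}}$. The latter may be restricted to a half-space, which gives a causal space-time model. The power may be replaced by any decreasing function which is regularly varying with the same index.

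Let $\pi$ be an arbitrary L\'evy measure on $(0,\infty)$, and let $\Pi$ be a Poisson process on $\R^D\times(0,\infty)$ with intensity $dy\,\pi(da)$. Let $\Lambda$ be a L\'evy noise without a Gaussian part, which has the jump $-a$ at $y$ for each $(y,a)\in\Pi$. For $\eps>0$ put $F_\eps(x)=F(x)1_{\{|x|>\eps\}}$ and
\begin{equation}\label{mueps}
\Theta_\eps(x)=\int F_\eps(x-y)\Lambda(dy),\qquad
\mu_\eps(dx)=\frac{e^{\Theta_\eps(x)}}{\E e^{\Theta_\eps(x)}}\,dx .
\end{equation}
The drift of $\Lambda$ cancels in (\ref{mueps}). Nothing is lost by excluding a Gaussian part and positive jumps. Either of them would make the second moment of the density at least $\exp(c\int F_\eps^2)$, which grows faster than every power of $1/\eps$.

\begin{definition}
Set $V_0=0$ and
$$V_n=\frac{\Gamma(2-\alpha)}{\log2}\int_{\{m(a)>2^{-Dn}\}}m(a)\,\pi(da)\quad(n\ge1),
\qquad C_1=\limsup_{n\to\infty}\frac{V_n}{n}.$$
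The noise is called regular if this upper limit is a limit.
\end{definition}

The second integration uses the following kernels.
\begin{definition}\label{defG}
Let $d>-D$ be a non-integer. A kernel of order $d$ is a compactly supported function $G$ which is smooth on $\R^D\setminus\{0\}$ and is of one of the following types.\\
1. Riesz type: $G(x)=|x|^d$ near $0$.\\
2. Volterra type: $D=1$, $G=0$ on $(-\infty,0]$, $G(t)>0$ for small $t>0$, and
$$\lim_{t\downarrow0}t^kG^{(k)}(t)/G(t)=d(d-1)\cdots(d-k+1),\qquad k\ge1.$$
\end{definition}

\subsection{Multifractal Analysis}
The H\"older exponent $h_M(x)$ of a function $M$ is the supremum of those $h$ for which $|M(y)-P(y)|\le C|y-x|^h$ near $x$, for some polynomial $P$. For a measure we set
$$h_\mu(x)=\liminf_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}.$$
We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$.

\begin{definition}
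Let $g$ be a function or a measure. We say that the spectrum of $g$ at $h\in[0,\infty]$ equals $s$ if, for every nonempty open set $O\subset(0,1)^D$,
$$\dim\{x\in O:h_g(x)=h\}=\dim\{x\in O:h_g(x)\le h\}=s.$$
\end{definition}

Put $\tau(q)=D(q-1)-C_1\kappa(q)$. We will use the identities
\begin{equation}\label{ident}
\kappa'(1)=1,\qquad \kappa(pq)-p\kappa(q)=q^\alpha\kappa(p),\qquad
q\tau'(q)-\tau(q)=D-C_1q^\alpha .
\end{equation}
Suppose that $0<C_1<D$, and set $q_*=(D/C_1)^{1/\alpha}$ and $h_*=\tau'(q_*)=\tau(q_*)/q_*$. By (\ref{ident}), $\tau(q)/q$ increases on $[1,q_*]$, so $h_*>0$. The spectrum predicted in \cite{SL87} is the Legendre transform
\begin{equation}\label{S}
S(h)=\inf_{0<q\le q_*}\big(qh-\tau(q)\big)
=D-C_1\Big(\frac1\alpha+\frac{(\alpha-1)(D-h)}{\alpha C_1}\Big)_+^{\alpha/(\alpha-1)},
\qquad h_*\le h<\infty .
\end{equation}
For $\alpha=1$ the last expression is $D-C_1e^{(D-h)/C_1-1}$. We set $S(h)=-\infty$ for $h<h_*$, and $S(\infty)=D$.

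\subsection{Main Results}
Fix a critical kernel $F$. The first theorem constructs the measure.

\begin{theorem}\label{T1}
\begin{itemize}
\item[{\bf (a)}] If $C_1<D$, there is a random measure $\mu$, whose mean is Lebesgue measure, such that $\mu_\eps(\phi)\to\mu(\phi)$ in $L^p$ as $\eps\downarrow0$. This holds for every $\phi\in C_c(\R^D)$ and every $p>1$ with $\tau(p)>0$.
\item[{\bf (b)}] If $D<C_1\le\infty$, then $\mu_\eps(\phi)\to0$ in probability.
\item[{\bf (c)}] Let the noise be regular and $0<C_1<D$. If $0<q\le1$ or $\tau(q)>0$, then
$$\E\,\mu(B(0,r))^q=r^{Dq-C_1\kappa(q)+o(1)},\qquad r\downarrow0.$$
If $q>1$ and $\tau(q)<0$, then this moment is infinite.
\end{itemize}
\end{theorem}

Our main result describes the exact extent of universality.

\begin{theorem}\label{T2}
Let $\pi$ be any L\'evy measure for which $0<C_1<D$.
\begin{itemize}
\item[{\bf (a)}] Almost surely, the spectrum of $\mu$ equals $S(h)$ at every $h\in[0,D-C_1]$.
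\item[{\bf (b)}] If the noise is regular, then almost surely it equals $S(h)$ at every $h\in[0,\infty]$.
\item[{\bf (c)}] If the noise is not regular, there is an $h$ such that $\dim\{h_\mu\le h\}>S(h)$ almost surely.
\end{itemize}
\end{theorem}

The next theorem gives the Frisch-Parisi formula for the fractionally integrated flux. The order of integration is $d+D$.

\begin{theorem}\label{T3}
Let the noise be regular and $0<C_1<D$. Let $G$ be a kernel of order $d>-h_*$, and put
$$M(x)=\int_{[0,1)^D}G(x-y)\,\mu(dy).$$
Almost surely, the spectrum of $M$ equals $S(h-d)$ at every $h\in[0,\infty]$.
\end{theorem}

Finally we return to Volterra-L\'evy processes, now in the multifractal time $\mu$.

\begin{theorem}\label{T4}
Let $D=1$, let the noise be regular and let $0<C_1<1$. Let $L$ be a L\'evy process independent of $\mu$, and put $X(t)=L(\mu[0,t])$. Let $M$ be the continuous version of (\ref{volterra}), where $G$ is of Volterra type and of order $d$.
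\begin{itemize}
\item[{\bf (a)}] Let $L$ be a Brownian motion and $d>-h_*/2$. Almost surely, the spectrum of $M$ equals $S(2(h-d))$ at every $h\in[0,\infty]$.
\item[{\bf (b)}] Let $L$ have no Brownian part and have Blumenthal-Getoor index $\beta>0$. If $\beta<1$, assume that $L$ is the sum of its jumps. Let $d>0$. Almost surely, at every $h\in[0,\infty]$ the spectrum of $M$ equals
$$\begin{cases}
-\infty&\text{if }h<d,\\
\beta(h-d)&\text{if }0\le\beta(h-d)\le1-C_1,\\
S(\beta(h-d))&\text{if }\beta(h-d)\ge1-C_1.
\end{cases}$$
\end{itemize}
\end{theorem}

The linear branch in (b) is the spectrum of \cite{N} and \cite{Bal}. It is tangent to the curved branch, as in the theorem of Barral and Seuret \cite{BS} for processes without a kernel.

\begin{remark}
If $\alpha>1$, then $S(h)=D$ for all $h\ge D+C_1/(\alpha-1)$. So in the regular case every exponent in this range, including $\infty$, occurs on a set of full dimension. Spectra of this shape were called left-sided by Mandelbrot \cite{Man}. We do not treat the critical value $C_1=D$, and we do not compute the spectrum above $D-C_1$ for noises which are not regular.
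\end{remark}

For examples, take $D=1$ and $F(t)=t^{-1/\alpha}1_{(0,1)}(t)$, so that $m(a)=a^\alpha\wedge1$. The stable measure $\pi(da)=ca^{-1-\alpha}da$ is regular with $C_1=c\,\Gamma(2-\alpha)/\alpha$, and this is the model of \cite{SL87}. Next, put the mass $2ck\,a_k^{-\alpha}$ at $a_k=e^{-k^2}$. This noise is not attracted to any stable law, but it is regular with the same $C_1$, so it gives the same spectra. Finally, put the mass $c\,k!\,a_k^{-\alpha}$ at $a_k=e^{-k!}$. Then $C_1$ is unchanged and $\liminf V_n/n=0$. The strong singularities still obey (\ref{S}), but the entire spectrum does not.

The proofs order the jumps of the noise by size. Up to a bounded factor, this turns $\mu$ into a product of independent fields of finite range. We can then use the martingale method and the tilted measures of cascade theory (\cite{KP}, \cite{K87}, \cite{BM}). The main difficulties are that there is no self-similarity and there are no negative moments. Near each jump the density is smaller than any power of the distance to the jump. We use these holes to prescribe the exponent exactly, and to bound the exponent of $M$ without inverting the Volterra transform.

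Section \ref{s2} contains the estimates on the product, and Section \ref{s3} proves Theorem \ref{T1}. Sections \ref{s4} and \ref{s5} give the lower and upper bounds for the spectrum and prove Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section \ref{s6}. One technical proof is postponed to Section \ref{s7}.

\section{Properties of the Truncated Chaos}\label{s2}
In this section we assume that $C_1<\infty$, so that $V_n=O(n)$.

\paragraph{Notation.}
Let $U=[0,1)^D$ and let $\cD_n$ be its partition into cubes of side $2^{-n}$. The elements of $\bigcup_n\cD_n$ are called dyadic cubes. The side of a cube $I$ is $|I|$, and $cI$ is the concentric cube of side $c|I|$. We put $F_0=F$.

\medskip
Fix $\alpha_1\in(\alpha\vee1,2)$. The function $m$ is positive, bounded and nondecreasing, so Potter's bound \cite[Theorem 1.5.6]{BGT} gives
\begin{equation}\label{potter}
m(a/u)\le Cu^{-\alpha_1}m(a),\qquad a>0,\ 0<u\le1.
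\end{equation}
Let $A_1=\{m>2^{-D}\}$ and $A_j=\{2^{-Dj}<m\le2^{-D(j-1)}\}$ for $j\ge2$. Put $v_j=V_j-V_{j-1}$. Then
\begin{equation}\label{octave}
v_j\le Cj,\qquad \pi(A_j)\le Cj2^{Dj}.
\end{equation}
Let $\Pi_j=\Pi\cap(\R^D\times A_j)$ and $\cF_n=\sigma(\Pi_1,\dots,\Pi_n)$. For a family of functions $g_a$ we write $\langle g\rangle_j=\int_{A_j}\int g_a(y)\,dy\,\pi(da)$.

Put $b=7/(2-\alpha_1)$ and $\eta_j=j^{-b}$. For $\eps\ge0$ and $a\in A_j$ we split the pulse $aF_\eps$ into a core and a tail,
$$f_a=(aF_\eps-\eta_j)_+,\qquad w_a=aF_\eps\wedge\eta_j .$$
Define
\begin{align*}
W_j(x)&=\exp\Big(\langle1-e^{-f}\rangle_j-\sum_{(y,a)\in\Pi_j}f_a(x-y)\Big),\\
Y_j(x)&=\langle e^{-f}(1-e^{-w})\rangle_j-\sum_{(y,a)\in\Pi_j}w_a(x-y),
\end{align*}
and
$$Q_{l,n}=\prod_{l<j\le n}W_j,\qquad Q_n=Q_{0,n},\qquad
\mu_{\eps,n}(dx)=e^{Y_1(x)+\dots+Y_n(x)}Q_n(x)\,dx.$$
The dependence of these fields on $\eps$ is suppressed. Unless stated otherwise, $\eps=0$.

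The density of $\mu_{\eps,n}$ is the product of the factors $e^{-aF_\eps(x-y)}$ over $\Pi_1,\dots,\Pi_n$, normalized to have mean one. Hence $\mu_{\eps,n}$ is a martingale in $n$, and $\mu_{\eps,n}=\E[\mu_\eps\mid\cF_n]$ if $\eps>0$. The fields $W_j$ are independent, stationary, bounded and of mean one. By (\ref{potter}) and Definition \ref{defF}, $W_j(x)$ depends only on the points of $\Pi_j$ with
$$|x-y|\le R_j:=Cj^{2b}2^{-j},$$
where we take $C\ge1$. The tails contribute only a bounded factor.

\begin{lemma}\label{tails}
Let $\|\cdot\|$ be the supremum norm on a fixed bounded set, and put $Y^*=\sum_j\|Y_j\|$. For every $z>0$,
$$\sup_{\eps\ge0}\E e^{zY^*}<\infty,\qquad
\lim_{n\to\infty}\ \sup_{\eps\ge0}\ \E\sum_{j>n}\|Y_j\|=0.$$
\end{lemma}
The proof is given in Section \ref{s7}.

\begin{lemma}\label{envelope}
Let $g:\R^D\to[0,1]$. Suppose that each set $\{g>u\}$, $u>0$, is a difference of two convex subsets of $B(0,R)$. Let $g^+(x)$ and $g^-(x)$ be the supremum and infimum of $g$ on $B(x,\delta)$, where $\delta\le R$. Then $\int(g^+-g^-)\le C\delta R^{D-1}$.
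\end{lemma}
\begin{proof}
If $g^-(x)<u<g^+(x)$, then $x$ is within $\delta$ of the boundary of one of the two convex sets. The set of such $x$ has volume at most $C\delta R^{D-1}$. Now integrate over $u\in(0,1)$.
\end{proof}

Put $\delta_n=2^{-n-\sqrt n}$. Define $Q^+_{l,n}(x)$ and $Q^-_{l,n}(x)$ by replacing each factor $e^{-f_a(x-y)}$ of $Q_{l,n}(x)$ by its supremum, respectively its infimum, over $B(x,\delta_n)$. The normalizing constants are not changed. Let $n^*=n+o(n)$ be the first generation whose cubes have diameter less than $\delta_n$.

\begin{lemma}\label{onepoint}
Let $q>0$. The following estimates are uniform in $l\le n$.
\begin{itemize}
\item[{\bf (a)}] $\log_2\E Q_{l,n}^q=\kappa(q)(V_n-V_l)+o(n)$. If $q>1$, the moment for $\eps>0$ is at most the moment for $\eps=0$.
\item[{\bf (b)}] $\E(Q^\pm_{l,n})^q=(1+o(1))\,\E Q_{l,n}^q$.
\item[{\bf (c)}] $\E\sup_IQ_n^q\le2^{\kappa(q)V_n+o(n)}$ for $I\in\cD_n$.
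\end{itemize}
\end{lemma}
\begin{proof}
The exponential formula gives $\log\E W_j^q=\langle g(f)\rangle_j$, where $g(u)=e^{-qu}-1+q(1-e^{-u})$. For $q>1$ the function $g$ is increasing, which gives the comparison in $\eps$. For $\eps=0$ and $a\in A_j$,
$$\frac1{m(a)}\int g(f_a(y))\,dy=\int_0^\infty q(e^{-u}-e^{-qu})\,\frac{m(a/(u+\eta_j))}{m(a)}\,du .$$
By regular variation, (\ref{potter}) and dominated convergence, as $j\to\infty$ this tends, uniformly in $a\in A_j$, to
$$\int_0^\infty q(e^{-u}-e^{-qu})u^{-\alpha}du=\Gamma(2-\alpha)\kappa(q).$$
Thus $\log_2\E W_j^q=(\kappa(q)+o(1))v_j$, and (a) follows by summation.

Apply Lemma \ref{envelope} to $1-e^{-qf_a}$. The exponential formula and (\ref{octave}) give
$$\Big|\log\frac{\E(Q_{l,n}^\pm)^q}{\E Q_{l,n}^q}\Big|
\le C\sum_{j\le n}\pi(A_j)\,\delta_nR_j^{D-1}\le Cn^{2+2bD}2^n\delta_n\to0.$$
This is (b). For (c), bound the supremum by the sum of $(Q^+_{0,n})^q$ over the centres of the $2^{o(n)}$ cubes of $\cD_{n^*}$ in $I$.
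\end{proof}

Fix $l\ge0$ and exponents $q_j>0$, and put
\begin{equation}\label{tilt}
P_n=\prod_{l<j\le n}\frac{W_j^{q_j}}{\E W_j^{q_j}}.
\end{equation}

\begin{lemma}\label{mart}
Let $\eps\ge0$, $p>1$ and $\theta=1\wedge\frac p{2p-2}$. For a cube $I$ put
$$T_n=\sum_{j>n}\Big[\big(1\wedge R_j/|I|\big)^{D(p-1)}\,\E P_j^p\Big]^{\theta/p}.$$
Let $l\le n\le n'$, and let $\phi$ be an $\cF_n$-measurable random function with $|\phi|\le1$. Then
$$\Big\|\int_IP_n\Big\|_p\le C|I|^D(1+T_l)^{1/\theta},\qquad
\Big\|\int_I\phi\,(P_{n'}-P_n)\Big\|_p\le C|I|^D(1+T_l)^{1/\theta-1}T_n,$$
where $C$ depends only on $p$ and $D$.
\end{lemma}
\begin{proof}
Let $N_j=|I|^{-D}\|\int_IP_j\|_p$. This is finite and nondecreasing in $j$. Let $t_j$ be the $j$-th term of the series $T_l$.

Fix $j>n$. Cut $I$ into equal cubes $J$ with side in $(2R_j,4R_j]$, or leave it whole if $|I|\le4R_j$. These cubes fall into $2^D$ classes, in each of which the mutual distances exceed $2R_j$. Given $\cF_{j-1}$, the variables $\int_J\phi(P_j-P_{j-1})$ in one class are independent and centred. They are bounded by $x_J=\int_J(P_j+P_{j-1})$. Also,
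$$\Big(\sum x_J^2\Big)^{1/2}\le\Big(\sum x_J\Big)^{1-\theta}\Big(\sum x_J^p\Big)^{\theta/p},
\qquad \E x_J^p\le2^p|J|^{Dp}\,\E P_j^p.$$
The conditional Marcinkiewicz-Zygmund inequality and H\"older's inequality therefore give
\begin{equation}\label{increment}
|I|^{-D}\Big\|\int_I\phi(P_j-P_{j-1})\Big\|_p\le CN_j^{1-\theta}t_j.
\end{equation}
With $\phi=1$ we get $N_j\le1+CN_j^{1-\theta}T_l$, which implies the first bound. Summing (\ref{increment}) gives the second.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}
\paragraph{Proof of (a).}
Since $\tau(1)=0$ and $\tau'(1)=D-C_1>0$, there exist $p>1$ with $\tau(p)>0$. Fix any such $p$ and a cube containing the support of $\phi$. Apply Lemma \ref{mart} with $l=0$ and $q_j=1$. By Lemma \ref{onepoint}(a), the bracket in $T_n$ is at most $2^{-j\tau(p)+o(j)}$. So $T_0<\infty$ and $T_n\to0$, uniformly in $\eps\ge0$. We have
$$\mu_{\eps,n'}(\phi)-\mu_{\eps,n}(\phi)
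=\int\phi\,\big(e^{Y_1+\dots+Y_{n'}}-e^{Y_1+\dots+Y_n}\big)Q_{n'}
+\int\phi\,e^{Y_1+\dots+Y_n}(Q_{n'}-Q_n).$$
In the second integral we factor out the $\cF_n$-measurable variable $\exp\|Y_1+\dots+Y_n\|\le e^{Y^*}$. Lemmas \ref{tails} and \ref{mart} then show that both integrals tend to $0$ in probability as $n\to\infty$, uniformly in $n'\ge n$ and $\eps\ge0$.

Let $\mu$ be the almost sure vague limit of the martingale $\mu_{0,n}$. For $\eps>0$ we have $\mu_{\eps,n'}(\phi)\to\mu_\eps(\phi)$ as $n'\to\infty$. For fixed $n$, bounded convergence gives $\mu_{\eps,n}(\phi)\to\mu_{0,n}(\phi)$ as $\eps\downarrow0$. Hence $\mu_\eps(\phi)\to\mu(\phi)$ in probability. The condition $\tau(p)>0$ is open, so the same lemmas and H\"older's inequality bound $\mu_{\eps,n}(\phi)$ in $L^{p'}$ for some $p'>p$. This proves (a). \qed

\paragraph{Proof of (b).}
First let $D<C_1<\infty$. Choose $q\in(0,1)$ with $D(1-q)+C_1\kappa(q)<0$. We use Jensen's inequality given $\cF_n$, then Lemma \ref{tails}, and then the subadditivity of $x^q$ with Lemma \ref{onepoint}(c). This gives
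$$\limsup_{\eps\downarrow0}\big(\E\mu_\eps(U)^{q/2}\big)^2
\le\big(\E\mu_{0,n}(U)^{q/2}\big)^2
\le C\,\E\Big(\int_UQ_n\Big)^q\le2^{nD(1-q)+\kappa(q)V_n+o(n)}.$$
The right side tends to $0$ along a sequence on which $V_n/n\to C_1$.

Now let $C_1=\infty$. Thin each $\Pi_j$ independently so that $V_n$ is replaced by $V_n'=(V'_{n-1}+v_n)\wedge2Dn$. Then $\limsup V_n'/n=2D$. The conditional expectation of $\mu_\eps$ given the thinned process is the measure (\ref{mueps}) of that process. So Jensen's inequality reduces the claim to the first case. \qed

\medskip
From now on $0<C_1<D$. Let $\nu_l$ be the limit of the martingale $Q_{l,n}(x)dx$, and put $\nu=\nu_0$. The measure $\nu_l$ is independent of $\cF_l$. By Lemma \ref{mart} its mean is Lebesgue measure. In particular it does not charge boundaries of dyadic cubes, so for every dyadic cube $J$,
\begin{equation}\label{compare}
e^{-Y^*}\nu(J)\le\mu(J)\le e^{Y^*}\nu(J),\qquad
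\nu_n(J)\inf_JQ_n\le\nu(J)\le\nu_n(J)\sup_JQ_n .
\end{equation}
Let $p>1$, $\tau(p)>0$ and $J\in\cD_i$. We claim that
\begin{equation}\label{moment}
\E\,\nu_l(J)^p\le|J|^{Dp}\,2^{(i-l)C_1\kappa(p)+o(i)}.
\end{equation}
This holds for $l=0$ with every noise, and uniformly in $l\le i$ if the noise is regular. Indeed, in both cases $V_j-V_l\le C_1(j-l)+o(j)$. So the bracket in Lemma \ref{mart} is at most $2^{(i-l)C_1\kappa(p)-(j-i)_+\tau(p)+o(j)}$, and (\ref{moment}) follows by summation.

\paragraph{Proof of (c).}
By stationarity it is enough to consider $I\in\cD_n$ in place of a ball. By (\ref{compare}), Lemma \ref{tails}, H\"older's inequality and the continuity of $\kappa$, we may also replace $\mu$ by $\nu$. The upper bound is (\ref{moment}) if $q>1$. If $q\le1$, it follows from (\ref{compare}), Lemma \ref{onepoint}(c) and $\E\nu_n(I)^q\le|I|^{Dq}$.

For the lower bound take $J\in\cD_{n^*}$ inside $I$. The variable $\nu_n(J)/|J|^D$ has mean one, and by (\ref{moment}) its $p$-th moment is $2^{o(n)}$ for some $p>1$. By H\"older's inequality its $q$-th moment is at least $2^{-o(n)}$, for every $q>0$. Hence
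$$\E\nu(I)^q\ge\E(Q^-_{0,n})^q\,\E\nu_n(J)^q\ge2^{-n(D+\tau(q))-o(n)}.$$
For $q>1$ this also gives $\E\nu(U)^q\ge\sum_{I\in\cD_n}\E\nu(I)^q\ge2^{-n\tau(q)-o(n)}$ for all $n$. So the moment is infinite if $\tau(q)<0$. \qed

\section{Lower Bound for the Spectrum of Singularities}\label{s4}
We first prove a deterministic lemma, which will be applied both to $\mu$ and to the Volterra processes.

\subsection{A Cantor Construction}
A \emph{capacity} is a nonnegative function $\omega$ on cubes which is nondecreasing under inclusion. Let $I_n(x)$ be the cube of $\cD_n$ containing $x$, and put
$$h_\omega(x)=\liminf_{n\to\infty}\frac{\log\omega(3I_n(x))}{\log2^{-n}}.$$
For $\omega=\mu$ this is $h_\mu(x)$.

\begin{definition}\label{attain}
A pair $(h,s)\in(0,\infty)\times(0,D]$ is attainable for $\omega$ if there is a constant $C_0\ge1$ with the following property. For every dyadic cube $I$ and infinitely many $n$, there is a probability measure $\rho$ on $I$ such that\\
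1. $\rho$ is carried by the cubes $K\in\cD_n$ with $\omega(3K)>|K|^h$;\\
2. $\rho(J)\le C_0(|J|/|I|)^s$ for all dyadic $J\subset I$.
\end{definition}

\begin{definition}
A capacity $\omega$ is porous if for all $\gamma,N>0$, every small enough dyadic cube $J$ contains a dyadic cube $J'$, called a hole, such that
$$3J'\subset J,\qquad|J'|\ge|J|^{1+\gamma},\qquad\omega(3J')\le|J|^N.$$
\end{definition}

The first assertion of the next lemma is in the spirit of Falconer's sets with large intersection \cite{Fal}. The second shows that holes allow us to fix the exponent at no cost in dimension.

\begin{lemma}\label{cantor}
Let $(h,s)\in(0,\infty]\times[0,D]$ be a limit of attainable pairs. Then every dyadic cube carries a probability measure $\chi$ which is concentrated on $\{h_\omega\le h\}$ and vanishes on sets of dimension less than $s$. If $\omega$ is porous, then $\chi$ can be concentrated on $\{h_\omega=h\}$.
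\end{lemma}
\begin{proof}
To each small dyadic cube $J$ assign a dyadic cube $J'$ with $3J'\subset J$ and $|J'|=|J|^{1+o(1)}$. In the porous case, a diagonal argument allows us to require also that $\omega(3J')\le|J|^{N(|J|)}$, where $N(r)\to\infty$ as $r\downarrow0$.

To each small $r$ assign an attainable pair $(h_r,s_r)$, with constant $C_0(r)$. We let $(h_r,s_r)\to(h,s)$ so slowly that $C_0(r)=r^{-o(1)}$ and, in the porous case, $4h_r\le N(r)$.

Given $J$ with $|J|=r$, apply Definition \ref{attain} to $J'$ and $(h_r,s_r)$, with $2^{-n}\le r^4$. We obtain a measure $\rho$ and finitely many cubes $K\subset J'$ with
\begin{equation}\label{stop}
\omega(3K)>|K|^{h_r}.
\end{equation}
These cubes are the children of $J$. In the porous case we first replace each of them by its largest dyadic ancestor in $J'$ which satisfies (\ref{stop}). We still have $|K|\le r^4$, because $|K|^{h_r}<\omega(3J')\le r^{4h_r}$. Put $\chi(K)=\chi(J)\rho(K)$.

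Starting from a small cube $J_0$ of mass one, this defines a probability measure $\chi$ on a compact set. Each point $x$ of this set lies in a chain $J_0\supset J_0'\supset J_1\supset J_1'\supset\cdots$. Write $r_k=|J_k|$. By (\ref{stop}), $h_\omega(x)\le h$. If $I$ is dyadic and $J_{k+1}\subset I\subset J_k$, then
$$\chi(I)\le\chi(J_k)\,C_0(r_k)\,(|I|/|J_k'|)^{s_{r_k}}
=\chi(J_k)\,(|I|/r_k)^{s_{r_k}}\,r_k^{-o(1)}.$$
Since $r_{k+1}\le r_k^4$, iteration gives $\chi(I)\le|I|^{s-o(1)}$ as $I$ shrinks to $x$. By the mass distribution principle, $\chi$ vanishes on sets of dimension less than $s$.

It remains to show that $h_\omega(x)\ge h$ in the porous case. If $J_{k+1}\subsetneq I\subset J_k'$, then $\omega(3I)\le|I|^{h_{r_k}}$ by the maximality of $J_{k+1}$. This applies in particular to the dyadic parent of $J_{k+1}$. So if $J'_{k+1}\subset I\subset J_{k+1}$, then
$$\omega(3I)\le(2r_{k+1})^{h_{r_k}}\le|I|^{h_{r_k}(1-o(1))}.$$
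These two cases cover all small dyadic cubes which contain $x$.
\end{proof}

\subsection{Attainable Pairs for the Chaos}
The noise may be very intense on some ranges of scales, and such a range can destroy the mass of a cube. We therefore stop the construction only at scales which are not followed by such a range. Fix $D'\in(C_1,D)$, and call an integer $n$ \emph{free} if
$$V_j-V_n\le D'(j-n)\qquad\text{for all }j\ge n.$$

\begin{lemma}\label{free}
\begin{itemize}
\item[{\bf (a)}] $V_n/n\to C_1$ along some sequence of free integers.
\item[{\bf (b)}] If the noise is regular, the first free integer $n\ge i$ satisfies $n=i+o(i)$.
\item[{\bf (c)}] If it is not regular, then $V_n/n\to c<C_1$ along some sequence of free integers.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\Phi(j)=D'j-V_j$ and $\varphi=D'-C_1=\liminf\Phi(j)/j>0$. A minimizer $n$ of $\Phi$ on $[i,\infty)$ is free and satisfies $\Phi(n)\le\Phi(i)$. This gives (a) and (b).

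In case (c) there is $\gamma\in(0,1)$ such that $\Phi(i)\ge(\varphi+D'\gamma)i$ for arbitrarily large $i$. The increments of $\Phi$ are at most $D'$. So for such $i$ we have $\Phi(j)\ge(\varphi-o(1))i$ for all $j\ge(1-\gamma)i$. Let $n$ be the largest integer with $\Phi(n)\le(1-\gamma/2)\varphi i$. Then $n$ is free, $n<(1-\gamma)i$, and $\Phi(n)>(1-\gamma/2)\varphi i-D'$. Hence $n\to\infty$ and $\liminf\Phi(n)/n>\varphi$. Pass to a subsequence.
\end{proof}

\begin{proposition}\label{rich}
Let $\cN$ be an infinite deterministic set of free integers along which $V_n/n\to c$. Let
$$0<q<q_*,\qquad h>D-c\kappa'(q),\qquad0<s<D-C_1q^\alpha.$$
Almost surely, for every dyadic cube $I$ and infinitely many $n\in\cN$, there is a probability measure $\rho$ on $I$ which is carried by the cubes $K\in\cD_n$ with $\mu(K)>|K|^h$, and which satisfies $\rho(J)\le4(|J|/|I|)^s$ for all dyadic $J\subset I$.
\end{proposition}
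\begin{proof}
Fix $I$. It suffices to show that $\rho$ exists with probability tending to one as $n\to\infty$ in $\cN$. For $l<n$, define $P_j$ by (\ref{tilt}), with $q_j=q$ for $j\le n$ and $q_j=1$ for $j>n$. Let $\lambda$ be the limit of $P_j(x)dx$ as $j\to\infty$.

\emph{Step 1: removing heavy cubes.} Since $\kappa'(1)=1$, we can choose $p>1$ with
$$\kappa(p)D'<D(p-1),\qquad\kappa(p)C_1q^\alpha<(D-s)(p-1).$$
Since $n$ is free, Lemma \ref{onepoint}(a) and (\ref{ident}) give
$$\log_2\E P_j^p\le\kappa(p)\big[C_1q^\alpha(j\wedge n)+D'(j-n)_+\big]+o(j),$$
uniformly in $l$ and $n$. For $J\in\cD_i$ with $i\le n$, the bracket in Lemma \ref{mart} is therefore at most $2^{i\kappa(p)C_1q^\alpha-c_0(j-i)_++o(j)}$, where $c_0>0$. That lemma yields, for some $c_1>0$ and uniformly in $l$ and $n$,
\begin{equation}\label{lam}
\E\lambda(J)^p\le C|J|^{D+s(p-1)+c_1}.
\end{equation}
It also shows that for fixed $J$ we have $\lambda(J)\to|J|^D$ in $L^p$ as $l\to\infty$, uniformly in $n$.

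Call a dyadic cube $J\subset I$ of generation at most $n$ \emph{heavy} if $\lambda(J)>2|I|^D(|J|/|I|)^s$. By (\ref{lam}), the expected $\lambda$-mass of the heavy cubes of generation $i$ is at most $C_I2^{-c_1i}$. For each fixed $i$, the probability that generation $i$ contains a heavy cube tends to $0$ as $l\to\infty$. So we can fix $l$ such that, for every $n>l$ in $\cN$, the part of $I$ outside the heavy cubes has mass at least $\frac34|I|^D$ with probability as close to one as we wish.

\emph{Step 2: removing poor cubes.} Let $J\in\cD_{n^*}$ have centre $x$. Put $Q^\pm=Q^\pm_{l,n}(x)$ and $Z=\E Q_{l,n}^q$. As in (\ref{compare}),
\begin{equation}\label{twosided}
\lambda(J)\le Z^{-1}(Q^+)^q\,\nu_n(J),\qquad
\mu(J)\ge e^{-Y^*}\big(\inf_JQ_l\big)\,Q^-\,\nu_n(J).
\end{equation}
Fix $\gamma>0$ with $D-c\kappa'(q)+2\gamma<h$, and put $H=2^{\kappa'(q)V_n-\gamma n}$. Call $J$ \emph{poor} if
$$\inf_JQ_l<2^{-\gamma n},\qquad\text{or}\qquad Q^-<H,\qquad\text{or}\qquad\nu_n(J)<|J|^D/n.$$
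We claim that $\E[\lambda(J);J\text{ is poor}]=o(|J|^D)$, uniformly in $J$.

The variable $\inf_JQ_l$, the pair $(Q^+,Q^-)$ and the variable $\nu_n(J)$ are independent, and $\E(Q^+)^q\sim Z$. So the third condition contributes $O(|J|^D/n)$. The first condition has probability $o(1)$, because $Q_l$ is stationary and is almost surely bounded away from zero near any given point. For the second condition let $0<z<q$. By Lemma \ref{onepoint},
\begin{align*}
\E[(Q^+)^q;Q^-<H]&\le\E(Q^+)^q-\E(Q^-)^q+H^z\,\E Q_{l,n}^{q-z}\\
&=Z\big(o(1)+2^{[\kappa(q-z)-\kappa(q)+z\kappa'(q)]V_n-z\gamma n+o(n)}\big).
\end{align*}
The square bracket is $O(z^2)$ and $V_n=O(n)$. Hence the right side is $o(Z)$ if $z$ is small, and the claim follows.

Thus the total $\lambda$-mass of the poor cubes tends to $0$ in probability. By (\ref{twosided}), with probability tending to one, every $K\in\cD_n$ which contains a cube that is not poor satisfies $\mu(K)>|K|^h$.

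\emph{Step 3.} Restrict $\lambda$ to the part of $I$ outside the heavy cubes and the poor cubes. With probability as close to one as we wish, its mass is at least $|I|^D/2$ for large $n$. Normalize it, and spread the mass of each cube of $\cD_n$ uniformly over that cube. The result is the required measure $\rho$.
\end{proof}

\subsection{Holes of the Chaos}
\begin{proposition}\label{porous}
If the noise is regular, then $\mu$ is almost surely porous.
\end{proposition}
\begin{proof}
Fix $\gamma>0$, and let $A$ be the union of the $A_j$ with $(1+\gamma)n<j\le(1+2\gamma)n$. By regularity, $\int_Am\,d\pi$ is of order $n$. Hence $\pi(A)\ge2^{D(1+\gamma)n}$ for large $n$. By the Borel-Cantelli lemma, for all large $n$ and every $J\in\cD_n$ there is a point $(y,a)\in\Pi$ with $y\in\frac13J$ and $a\in A$.

Let $O_{y,a}$ be the interior of $y+\Sigma_{a/n^2}$. It lies within $C2^{-(1+\gamma)n}$ of $y$, so it is contained in $J$. By (\ref{potter}) its volume is at least $cn^{-4}m(a)$. The volume of a convex body is at most its inradius times its surface area. So by Definition \ref{defF}, $O_{y,a}$ contains a ball of radius $c\,m(a/n^2)^{1/D}$. It therefore contains $3J'$ for a dyadic cube $J'$ with $|J'|\ge|J|^{1+3\gamma}$.

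Let $i\ge(1+2\gamma)n$. Adding the point $(y,a)$ to $\Pi$ multiplies the density of $\mu_{0,i}$ by $e^{-aF(\cdot-y)}$, which is at most $e^{-n^2}$ on $O_{y,a}$. The Mecke formula gives
$$\E\sum_{(y,a)\in\Pi\cap(U\times A)}\mu_{0,i}(O_{y,a})\le e^{-n^2}\int_Am\,d\pi\le Cne^{-n^2}.$$
The sets $O_{y,a}$ are open, so by Fatou's lemma the same bound holds for $\mu$. Hence, almost surely, all these sets have $\mu$-mass at most $e^{-n^2/2}$ for large $n$.
\end{proof}

\section{Upper Bound for the Spectrum of Singularities and Proof of Theorem \ref{T2}}\label{s5}
We use the standard covering argument in the following form.

\begin{lemma}\label{cover}
Let $\omega$ be a random capacity such that $\omega(3I)\le C\sum_{I'\in\cD_n,\,I'\subset3I}\omega(I')$ whenever $I\in\cD_n$ and $3I\subset U$. Let $q>0$ and $T\in\R$. Suppose that for every $u>0$,
$$\E\,\#\{I\in\cD_n:\omega(I)>|I|^u\}\le2^{n(qu-T)+o(n)}.$$
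Then almost surely, for all $h\geq0$, the set $\{x\in(0,1)^D:h_\omega(x)\le h\}$ has dimension at most $qh-T$. It is empty if $qh<T$.
\end{lemma}
\begin{proof}
Let $u>h$ be rational. Each point of the set lies in $3I$ for infinitely many dyadic $I$ with $\omega(I)>|I|^u$. For every $z>qu-T$, the sum of $|I|^z$ over these cubes is almost surely finite.
\end{proof}

For $d>-h_*$ define the capacity
$$\ell_d(B)=\sup\{|J|^d\mu(J):J\subset B,\ J\text{ dyadic}\}.$$
Apply (\ref{moment}) with $l=0$ and $p=q_*$. The Borel-Cantelli lemma shows that almost surely
\begin{equation}\label{uniform}
\mu(J)\le C_u|J|^u\qquad\text{for all dyadic }J\text{ and all }u<h_*.
\end{equation}
In particular, $\ell_d(B)\le C|B|^\sigma$ for some $\sigma>0$.

\begin{proposition}\label{leaders}
Let the noise be regular and $d>-h_*$. Almost surely, for all $h\in[0,\infty]$ and all nonempty open $O\subset(0,1)^D$, the sets $O\cap\{h_{\ell_d}=h\}$ and $O\cap\{h_{\ell_d}\le h\}$ have dimension $S(h-d)$.
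\end{proposition}
\begin{proof}
For the upper bound we may replace $\mu$ by $\nu$, by (\ref{compare}). Let $I\in\cD_n$. By (\ref{moment}) and $\tau(q_*)=q_*h_*$,
$$\E\sum_{J\subset I}\big(|J|^d\nu_n(J)\big)^{q_*}
\le|I|^{(D+d)q_*}\sum_{i\ge n}2^{-(i-n)q_*(h_*+d)+o(i)}=|I|^{(D+d)q_*+o(1)}.$$
Let $0<q\le q_*$. Jensen's inequality, (\ref{compare}) and Lemma \ref{onepoint}(c) now give
$$\E\sum_{I\in\cD_n}\ell_d(I)^q\le2^{-n(\tau(q)+qd)+o(n)}.$$
Apply Markov's inequality and Lemma \ref{cover} to a countable dense set of values of $q$ which includes $q_*$. This gives the upper bound.

For the lower bound, use Lemma \ref{free}(a) and Proposition \ref{rich} with rational parameters. They show that $(h+d,D-C_1q^\alpha)$ is a limit of attainable pairs for $\ell_d$ whenever $0<q<q_*$ and $h\ge\tau'(q)$. Also $S(\tau'(q))=D-C_1q^\alpha$. Including the limits $q\uparrow q_*$ and $q\downarrow0$, we see that $(h+d,S(h))$ is a limit of attainable pairs for every $h\in[h_*,\infty]$.

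By (\ref{uniform}) there is $z>0$ such that $\ell_d(B)\le C\mu(B)^z$. So $\ell_d$ is porous by Proposition \ref{porous}, and Lemma \ref{cantor} completes the proof.
\end{proof}

\paragraph{Proof of Theorem \ref{T2}.}
Part (b) is Proposition \ref{leaders} with $d=0$.

For (a), apply Lemma \ref{cover} to $\nu$, using (\ref{moment}) with $l=0$ and $1<p\le q_*$. Since $\tau'(1)=D-C_1$, this gives $\dim\{h_\mu\le h\}\le S(h)$ for all $h\le D-C_1$. Now let $h_*\le h\le D-C_1$. By Lemma \ref{free}(a) and Proposition \ref{rich}, $(h,S(h))$ is a limit of attainable pairs for $\mu$. Let $\chi$ be the measure given by Lemma \ref{cantor}. Each set $\{h_\mu\le h-1/i\}$ is empty or has dimension less than $S(h)$. Hence $\chi$ is concentrated on $\{h_\mu=h\}$, and (a) follows.

For (c), take $c<C_1$ from Lemma \ref{free}(c). Choose $q\in(0,1)$ with $\kappa'(q)<0$, and put $h=D-c\kappa'(q)<\tau'(q)$. By Proposition \ref{rich} and Lemma \ref{cantor},
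$$\dim\{h_\mu\le h\}\ge D-C_1q^\alpha=q\tau'(q)-\tau(q)>qh-\tau(q)\ge S(h).$$
This completes the proof. \qed

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{s6}
In this section the noise is regular. Constants in pathwise estimates may be random. We restrict $\mu$ to $U$, so that $X$ is constant on each side of $[0,1]$ and $M$ has compact support. We write $\osc(X,B)$ for the oscillation of $X$ on the closure of $B$. Define
$$\ell(B)=\begin{cases}
\ell_d(B)&\text{in Theorem \ref{T3}},\\
\ell_{2d}(B)^{1/2}&\text{in Theorem \ref{T4}(a)},\\
|B|^d\osc(X,B)&\text{in Theorem \ref{T4}(b)}.
\end{cases}$$
In each case there is $\sigma\in(0,1)$ such that $\ell(B)\le C|B|^\sigma$ for cubes of bounded size.

By Definition \ref{defG}, as $x\to0$ we have $|\nabla^kG(x)|\le|x|^{d-k+o(1)}$. Since $d$ is not an integer, for even $k$ we also have
\begin{equation}\label{sign}
\pm\Delta^{k/2}G(x)=|x|^{d-k+o(1)},
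\end{equation}
where the sign does not depend on $x$. For kernels of Volterra type, (\ref{sign}) refers to $x>0$.

For a cube $K$, let $\phi_K$ be a fixed smooth probability density, rescaled to have its support in $\frac13K$. With the sign of (\ref{sign}), put
$$\psi_K=\pm|K|^k\Delta^{k/2}\phi_K,\qquad g_K(y)=\int G(x-y)\psi_K(x)\,dx.$$
For every polynomial $P$ of degree less than $k$,
\begin{equation}\label{test}
\Big|\int M\psi_K\Big|\le C_k\sup_K|M-P|.
\end{equation}

\begin{lemma}\label{wavelet}
Almost surely, $M$ is H\"older continuous and $h_M\ge h_\ell$ on $(0,1)^D$.
\end{lemma}
\begin{proof}
Fix a large integer $k$. Take a compactly supported wavelet basis of class $C^{k+1}$ with $k+1$ vanishing moments. Let $c_J=|J|^{-D}\int M\Psi_J$, where $\Psi_J$ is any of the $L^\infty$-normalized wavelets attached to $J$. Here $J$ runs over the dyadic cubes of $\R^D$ with $|J|\le1$. We use two classical facts (see \cite{J91}). A bound $|c_J|\le C|J|^z$, with $0<z<1$, implies that $M$ agrees almost everywhere with a $z$-H\"older function. If in addition $|c_J|\le C(|J|+\dist(x,J))^h$ with $h<k$, then that function has exponent at least $h$ at $x$.

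Let $e_J(y)=|J|^{-D}\int G(x-y)\Psi_J(x)dx$. Near $J$ we use the integrability of $G$, and away from $J$ we use Taylor's formula. For every small $\gamma>0$ this gives
$$|e_J(y)|+|J||\nabla e_J(y)|\le C|J|^{d-\gamma}\big(1+\dist(y,J)/|J|\big)^{d-k-1}.$$
In Theorem \ref{T3}, $c_J=\int e_J\,d\mu$. In Theorem \ref{T4}(a), $c_J$ is centred Gaussian given $\mu$, with variance $\int e_J^2d\mu$. So the Borel-Cantelli lemma gives $|c_J|\le C|J|^{-\gamma}\|e_J\|_{L^2(\mu)}$. In Theorem \ref{T4}(b), $c_J=-\int e_J'(t)(X(t)-X(t_J))dt$ for any $t_J\in J$. In all three cases, a decomposition into annuli gives
$$|c_J|\le C|J|^{-2\gamma}\sum_{i\ge0:\ 2^i|J|\le C}2^{-ik}\ell(2^iJ).$$
Hence $|c_J|\le C|J|^{\sigma-2\gamma}$. The resulting H\"older function is a version of $M$. Indeed, by (\ref{uniform}) the map $x\mapsto G(x-\cdot)$ is continuous into $L^1(\mu)$ in the first case and into $L^2(\mu)$ in the second. In the third case $M=G'*X$ with $G'\in L^1$.

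If $0<h<h_\ell(x)\wedge k$, the same sum gives $|c_J|\le C|J|^{-2\gamma}(|J|+\dist(x,J))^h$. A weighted geometric mean of the two bounds is $C(|J|+\dist(x,J))^{h(1-2\gamma/\sigma)}$. Now let $\gamma\downarrow0$ and $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
By Proposition \ref{leaders} and Lemma \ref{wavelet}, it is enough to show that $h_M(x)\le h_\ell(x)$ at every $x\in(0,1)^D$.

Let $0<h<h_M(x)$, and fix an even $k>h$ and $\gamma\in(0,1)$. Let $r$ be small and let $J\subset B(x,r)$ be dyadic. If $|J|\le r^{h/\sigma}$, then $|J|^d\mu(J)\le Cr^h$.

Otherwise, translate $J$ by $2|J|$ in the positive direction of the first coordinate. By Proposition \ref{porous}, the translate contains a hole $K$ with $|K|\ge|J|^{1+\gamma}$ and $\mu(3K)\le|J|^{k+2D}$. For $y\notin3K$ we have
$$g_K(y)=\pm|K|^k\int\Delta^{k/2}G(z-y)\,\phi_K(z)\,dz.$$
So (\ref{sign}) shows that $g_K\ge-C|K|^k$ outside $3K$, and that $g_K\ge c|K|^k|J|^{d-k+\gamma}$ on $J$. On $3K$ we use $|g_K|\le\|G\|_1\|\psi_K\|_\infty\le C|K|^{-D}$. Since $\mu$ is positive, (\ref{test}) gives
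$$Cr^h\ge\int M\psi_K=\int g_K\,d\mu\ge c|J|^{d+(k+1)\gamma}\mu(J)-Cr^k.$$
Combining the two cases, we get $\ell_d(B)\le Cr^{h-(k+1)\gamma h/\sigma}$ for every cube $B\subset B(x,r)$. Letting $\gamma\downarrow0$, we obtain $h_\ell(x)\ge h$. \qed

\subsection{Proof of Theorem \ref{T4}}
In case (a) we put $\beta=2$. Pruitt's maximal inequality \cite{Pru} and our assumptions on $L$ give
\begin{equation}\label{pruitt}
\PP\Big(\sup_{t\le T}|L(t)|>x\Big)\le CTx^{-\beta_1},\qquad T>0,\ 0<x\le1,
\end{equation}
for every $\beta_1>\beta$, and also for $\beta_1=2$.

\paragraph{Upper bound.}
In case (a) the upper bound follows from Lemma \ref{wavelet} and Proposition \ref{leaders}. In case (b), let $0<q\le1$, $u>0$ and $I\in\cD_n$. By (\ref{pruitt}) and Theorem \ref{T1}(c),
$$\PP(\osc(X,I)>|I|^u)\le C\,\E\big(\mu(I)|I|^{-\beta_1u}\big)^q
=2^{n(q\beta_1u-\tau(q)-1)+o(n)}.$$
Lemmas \ref{cover} and \ref{wavelet} give $h_M\ge d$ and
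$$\dim\{h_M\le d+u\}\le\inf_{0<q\le1}(q\beta u-\tau(q)),\qquad u\ge0.$$
The infimum is $\beta u$ if $\beta u\le\tau'(1)=1-C_1$, and it is $S(\beta u)$ otherwise.

\medskip
For the lower bound we cannot use positivity, so we apply Lemma \ref{cantor} to a capacity built from $M$ itself. Let $k(r)$ be deterministic even integers which increase to $\infty$ as $r\downarrow0$. We let them increase so slowly that all the constants which depend on $k=k(r)$ in Steps 1 and 3 are of the form $r^{o(1)}$, and that (\ref{sign}) holds with this $k$ when $x$ is of order $r$. Put
$$\omega(B)=\inf_{\deg P<k(|B|)}\ \sup_B|M-P|.$$

\paragraph{Step 1: $h_\omega=h_M$.}
Clearly $h_\omega\ge h_M$. Conversely, let $0<h<h_\omega(t)$. Choose polynomials $p_n$ of degree less than $k(3\cdot2^{-n})$ with $|M-p_n|\le C2^{-nh}$ on $3I_n(t)$. By the equivalence of norms on polynomials of a given degree, the $i$-th Taylor coefficient of $p_{n+1}-p_n$ at $t$ is at most $2^{-n(h-i)+o(n)}$, uniformly in $i$. So for $i<h$ the $i$-th coefficient of $p_n$ converges, with error at most $2^{-n(h-i)+o(n)}$. For $i\ge h$ it is at most $2^{n(i-h)+o(n)}$. The limits for $i<h$ define a polynomial $P$ with $|M-P|\le2^{-nh+o(n)}$ on $B(t,2^{-n})$. Thus $h_M(t)\ge h$.

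\paragraph{Step 2: $\omega$ is porous.}
Fix $\gamma\in(0,1)$ and large integers $k$ and $N_1$. Put $N=(k+1)N_1$. For each small dyadic $J$ choose, as a function of $\mu$, a hole $J'$ with $|J'|\ge|J|^{1+\gamma}$ and $\mu(3J')\le|J|^{2N+2}$. By (\ref{pruitt}) with $\beta_1=2$ and the Borel-Cantelli lemma, $\osc(X,3J')\le|J|^N$ for all small $J$.

Let $M_\delta$ and $G_\delta$ be the mollifications of $M$ and $G$ at scale $\delta=|J|^{N_1}$. By the proof of Lemma \ref{wavelet}, $|M-M_\delta|\le C\delta^{\sigma/2}$. Since $d>-1$, for $t\in J'$ we have
$$|M_\delta^{(k)}(t)|=\Big|\int G_\delta^{(k+1)}(t-y)(X(y)-X(t))\,dy\Big|
\le C\delta^{-k-1}|J|^N+C|J'|^{-k-2}\le C|J'|^{-k-2}.$$
Take a dyadic $J''$ with $3J''\subset J'$ and with length comparable to $|J|^{1+2\gamma}$. For small $J$, Taylor's formula gives
$$\omega(3J'')\le C|J|^{N_1\sigma/2}+C|J|^{k\gamma-4}.$$
Since $k$ and $N_1$ are arbitrary, $\omega$ is porous.

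\paragraph{Step 3: attainable pairs.}
Let $0<q<q_*$, $h>\tau'(q)$ and $0<s<1-C_1q^\alpha$. Let $u>0$ and $0<\beta_0<\beta$, and put $z=(h-\beta_0u)_+$. Assume that $z<s$, and in case (a) that $z=0$. We claim that almost surely
\begin{equation}\label{pairs}
(d+u',s')\text{ is attainable for $\omega$ whenever }u'>u\text{ and }0<s'<s-z.
\end{equation}

In case (a) let $\cN$ be the set of all free integers. In case (b) let $\cN$ consist of the free $n$ for which the L\'evy measure of $L$ gives mass at least $2^{n\beta_0u}$ to $\{|x|>2^{-nu}\}$. This set is infinite by the definition of $\beta$ and Lemma \ref{free}(b). We condition on $\mu$, fix a dyadic interval $I$, and take $n$ and $\rho$ from Proposition \ref{rich}. Among the intervals $K\in\cD_n$ which carry $\rho$, we keep either those of even rank or those of odd rank, so that at least half of the mass remains.

Let $K^+$ be the right neighbour of $K$. With $k=k(3|K|)$, put
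$$\xi_K=\int M\psi_{K^+}=\int g_{K^+}\,dX,\qquad x_n=|K|^u\inf_Kg_{K^+}.$$
By (\ref{sign}), $x_n=|K|^{d+u+o(1)}$. Call $K$ \emph{successful} if $|\xi_K|\ge x_n/2$. By (\ref{test}), a successful $K$ satisfies $\omega(3K)>|K|^{d+u'}$ if $n$ is large.

Given the path of $X$ up to the left endpoint of $K$, the probability of success is at least $\vartheta=2^{-nz}/e$. In case (a) this holds because $\xi_K$ is conditionally Gaussian with variance at least $x_n^2$. In case (b) the jumps of $X$ in $K$ which exceed $|K|^u$ in absolute value have total intensity at least $2^{-nz}$. So we can split off from $\xi_K$ an independent compound Poisson term, with intensity exactly $2^{-nz}$ and with jumps larger than $x_n$ in absolute value. If the rest of $\xi_K$ has absolute value at least $x_n/2$, we succeed when this term has no jump. Otherwise we succeed when it has exactly one jump. Both events have probability at least $\vartheta$.

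The function $g_{K^+}$ vanishes to the right of $K^+$, so $\xi_K$ is determined before the next kept interval begins. Hence the indicators of success stochastically dominate independent Bernoulli variables $\zeta_K$ of mean $\vartheta$. Put $\rho'=\vartheta^{-1}\sum_K\zeta_K\rho|_K$. Each summand has mass at most $C_I2^{-n(s-z)}$. By Chebyshev's inequality, $\rho'(I)\ge1/4$ with probability tending to one. By Chernoff's bound, for each dyadic $J\subset I$ of generation at most $n$,
$$\PP\big(\rho'(J)>24(|J|/|I|)^{s'}\bigm|\mu\big)\le\exp\big(-c_I2^{n(s-z-s')}\big).$$
There are at most $2^{n+1}$ such intervals. Normalize $\rho'$ and spread its mass uniformly within each $K$. With conditional probability tending to one, we obtain a measure as in Definition \ref{attain}, with $C_0=96$. This proves (\ref{pairs}).

\paragraph{Conclusion.}
Use (\ref{pairs}) for a countable dense set of parameters. The choice $z=0$ shows that $(d+h/\beta,S(h))$ is a limit of attainable pairs for every $h\in[h_*,\infty]$. In case (b) we may also take $q=1$, let $h$ and $s$ tend to $1-C_1$, and let $\beta_0\uparrow\beta$. This shows that $(d+u,\beta u)$ is a limit of attainable pairs for $0\le\beta u\le1-C_1$. The lower bounds now follow from Steps 1 and 2 and Lemma \ref{cantor}. \qed

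\section{Proof of Lemma \ref{tails}}\label{s7}
All the constants in this section are independent of $\eps$. By (\ref{potter}), for $a\in A_j$,
$$\int\big(w_a^2+\eta_j(1\wedge f_a)\big)dy
\le\int_0^{\eta_j}2u\,m(a/u)\,du+\eta_j\int_{\eta_j}^2m(a/u)\,du
\le C\eta_j^{2-\alpha_1}m(a).$$
Recall that $\eta_j^{2-\alpha_1}=j^{-7}$. We also have $0\le w-e^{-f}(1-e^{-w})\le w^2+\eta_j(1\wedge f)$. So (\ref{octave}) gives
\begin{equation}\label{small}
\langle w^2\rangle_j\le Cj^{-6},\qquad
\big|\langle w\rangle_j-\langle e^{-f}(1-e^{-w})\rangle_j\big|\le Cj^{-6}.
\end{equation}

Let $w_a^\pm$ be the envelopes of $w_a$ for the radius $\delta=2^{-2Dj}$. By Lemma \ref{envelope} and (\ref{octave}), $\langle w^+-w^-\rangle_j\le Cj2^{-Dj}$. In particular $\langle(w^\pm)^2\rangle_j\le Cj^{-6}$. Put
$$\Xi^\pm(x)=\sum_{(y,a)\in\Pi_j}w_a^\pm(x-y)-\langle w^\pm\rangle_j.$$
By (\ref{small}),
$$|Y_j|\le\max(|\Xi^+(x)|,|\Xi^-(x)|)+Cj^{-6}\qquad\text{on }B(x,\delta).$$
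Since $j^3w_a^\pm\le1$, the exponential formula gives
$$\E e^{j^3|\Xi^\pm(x)|}\le2\exp\big(j^6\langle(w^\pm)^2\rangle_j\big)\le C.$$
Covering the bounded set by $C\delta^{-D}$ balls, we get $\E\exp(j^3\|Y_j\|)\le e^{Cj}$.

It follows that for every $z>0$,
\begin{equation}\label{last}
\sup_j\E\exp(zj^{3/2}\|Y_j\|)\le C_z.
\end{equation}
For $j^{3/2}\ge z$ this is a consequence of Jensen's inequality. For each of the finitely many other $j$, the norm $\|Y_j\|$ is at most a constant plus a Poisson variable which does not depend on $\eps$.

Finally, $Y^*$ is a constant multiple of an average of the variables $j^{3/2}\|Y_j\|$, with weights proportional to $j^{-3/2}$. So (\ref{last}) and convexity give the first assertion of the lemma. By (\ref{last}) we also have $\E\|Y_j\|\le Cj^{-3/2}$, which gives the second. \qed

\begin{thebibliography}{99}
\bibitem{ACCP} P. Abry, P. Chainais, L. Coutin and V. Pipiras. Multifractal random walks as fractional Wiener integrals. \emph{IEEE Trans. Inform. Theory} 55, 2009.
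\bibitem{BaM} E. Bacry and J.-F. Muzy. Log-infinitely divisible multifractal processes. \emph{Comm. Math. Phys.} 236, 2003.
\bibitem{Bal} P. Balan\c{c}a. Fine regularity of L\'evy processes and linear (multi)fractional stable motion. \emph{Electron. J. Probab.} 19, 2014.
\bibitem{BM} J. Barral and B. B. Mandelbrot. Multifractal products of cylindrical pulses. \emph{Probab. Theory Related Fields} 124, 2002.
\bibitem{BS} J. Barral and S. Seuret. The singularity spectrum of L\'evy processes in multifractal time. \emph{Adv. Math.} 214, 2007.
\bibitem{Ber} F. Bertacco. Multifractal analysis of Gaussian multiplicative chaos and applications. arXiv:2206.06982.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CGRV} L. Chevillard, C. Garban, R. Rhodes and V. Vargas. On a skewed and multifractal unidimensional random field, as a probabilistic representation of Kolmogorov's views on turbulence. \emph{Ann. Henri Poincar\'e} 20, 2019.
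\bibitem{Fal} K. J. Falconer. Sets with large intersection properties. \emph{J. London Math. Soc.} 49, 1994.
\bibitem{Fan} A. H. Fan. Sur les chaos de L\'evy stables d'indice $0<\alpha<1$. \emph{Ann. Sci. Math. Qu\'ebec} 21, 1997.
\bibitem{FP} U. Frisch and G. Parisi. On the singularity structure of fully developed turbulence. In \emph{Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics}. North-Holland, 1985.
\bibitem{GW} V. K. Gupta and E. C. Waymire. A statistical analysis of mesoscale rainfall as a random cascade. \emph{J. Appl. Meteor.} 32, 1993.
\bibitem{J91} S. Jaffard. Pointwise smoothness, two-microlocalization and wavelet coefficients. \emph{Publ. Mat.} 35, 1991.
\bibitem{J99} S. Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields} 114, 1999.
\bibitem{K85} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9, 1985.
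\bibitem{K87} J.-P. Kahane. Positive martingales and random measures. \emph{Chinese Ann. Math. Ser. B} 8, 1987.
\bibitem{KP} J.-P. Kahane and J. Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22, 1976.
\bibitem{LS10} S. Lovejoy and D. Schertzer. On the simulation of continuous in scale universal multifractals, part I: Spatially continuous processes. \emph{Computers \& Geosciences} 36, 2010.
\bibitem{Man} B. B. Mandelbrot. New ``anomalous'' multiplicative multifractals: left sided $f(\alpha)$ and the modelling of DLA. \emph{Physica A} 168, 1990.
\bibitem{MN} L. Mytnik and E. Neuman. Sample path properties of Volterra processes. \emph{Commun. Stoch. Anal.} 6, 2012.
\bibitem{N} E. Neuman. The multifractal nature of Volterra-L\'evy processes. arXiv:1306.3595.
\bibitem{Pru} W. E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9, 1981.
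\bibitem{RSV} R. Rhodes, J. Sohier and V. Vargas. Levy multiplicative chaos and star scale invariant random measures. \emph{Ann. Probab.} 42, 2014.
\bibitem{SL87} D. Schertzer and S. Lovejoy. Physical modeling and analysis of rain and clouds by anisotropic scaling multiplicative processes. \emph{J. Geophys. Res.} 92, 1987.
\bibitem{SL97} D. Schertzer and S. Lovejoy. Universal multifractals do exist! \emph{J. Appl. Meteor.} 36, 1997.
\bibitem{SC} F. G. Schmitt and P. Chainais. On causal stochastic equations for log-stable multiplicative cascades. \emph{Eur. Phys. J. B} 58, 2007.
\bibitem{SH} F. G. Schmitt and Y. Huang. Multifractal Volterra processes: theory and application to turbulence. arXiv:2612.23297.
\end{thebibliography}
\end{document}
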